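\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\covn}{\mathcal{N}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ls}{\overline{\operatorname{Lip}}}
\newcommand{\Lw}{\widetilde{\operatorname{Lip}}}
\newcommand{\Ps}{\overline{\Psi}}
\newcommand{\Pw}{\widetilde{\Psi}}
\newcommand{\on}[1]{\Vert #1\Vert_*}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ddim}{ddim}
\renewcommand{\phi}{\varphi}

\title{Learning with average smoothness:\\ exact rates in every totally bounded metric space}
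\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the statistical complexity of the average-Lipschitz classes of
Ashlagi, Gottlieb and Kontorovich. In doubling dimension $d$, we bound their
empirical $L_2$ entropy by $(CL/t^2)^d$ at all scales $t$, which is optimal up
to the value of $C$.

Our main result needs no notion of dimension. For every totally bounded metric
space, and for both the strong and the weak average, we identify the uniform
convergence rate and the agnostic and realizable minimax risks up to universal
constants. On $[0,1]^d$, the agnostic rate for the strong average is
$(L^d/n)^{1/(d+1)}$, where the best previous bound was
$\tilde O((L^d/n)^{1/(d+2)})$. The optimal agnostic rate is attained by a
polynomial-time algorithm that uses only pairwise distances and is not told
$L$. The optimal realizable rate is attained by the nearest-neighbor rule.
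\end{abstract}

\section{Introduction}

Generalization bounds for functions on a metric space are usually stated in
terms of the Lipschitz constant. That constant is decided by the steepest part
of the function, whether or not the data ever fall there. \citet{AGK} proposed
to measure the slope at each point and to average it under the sampling
distribution, in either a strong ($L_1$) or a weak ($L_{1,\infty}$) sense.
Their central theorem bounds the empirical $L_2$ entropy of the functions with
average slope at most $L$, in doubling dimension $d$, by roughly
$(L/t^3)^d\log(1/t)$, at scales $t\gtrsim\sqrt L\,n^{-1/(8d)}$. It yields
uniform convergence at the rate $\sqrt L\,n^{-1/(8d)}$.

\citet{HKK23,HKK24} improved this rate to $\tilde O((L^d/n)^{1/(d+2)})$ and
proved a lower bound of order $(L^d/n)^{1/(d+1)}$, which they matched up to
logarithms when the labels are noiseless. This left a polynomial gap for
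uniform convergence and for agnostic learning. We close the gap, without
logarithmic losses, and we do so for each metric space individually.

\subsection{Our contributions}

The formal statements are in Section~\ref{sec:main}. We first give the
empirical covering number theorem its optimal form: $t^3$ becomes $t^2$, the
logarithm disappears, and the scale is unrestricted.

We then show that an average-Lipschitz class is, up to a universal constant, as
hard to learn as the hardest \emph{box} it contains. A box consists of finitely
many weighted points whose labels vary independently in given intervals. For
the strong average, this gives an explicit answer. The agnostic sample
complexity is $\mathsf P_L(\eps)/\eps^2$, where $\mathsf P_L(\eps)$ is
essentially $L$ times the largest sum of radii of disjoint balls with radii in
$[\eps/L,1/L]$. The weak average can be strictly harder. On $[0,1]$ it costs a
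factor of order $\sqrt{\log(en/L)}$, and on $[0,1]^d$ with $d\ge2$ a factor of
order $d$ for large $n$. All of these rates are achieved by efficient
algorithms with no tuning parameters.

\subsection{Related work}

The closest results are those of \citet{HKK23,HKK24}. The first paper bounds
the $L_1(\mu)$ bracketing entropy of the weak class. This implies an ambient
$L_2$ entropy bound of order $(CL\log(1/t)/t^2)^d\log(1/t)$, and it determines
the realizable sample complexity up to logarithms. The second paper proves
agnostic uniform convergence, and gives an efficient learner for the strong
class, with about $\covn(\eps/L,\X,\rho)/\eps^2$ examples. Our lower bounds
reuse a device from the first paper, which places the unused probability mass
on one remote point. \citet{EK} separate the weak and strong classes on the
line by means of bounded variation and fat-shattering dimension.

The exponent $1/(d+1)$ is familiar from classes of sets with $L_1$ bracketing
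entropy $\eps^{-d}$ \citep{Dudley,Han}. For $d>1$, such maximal inequalities
could be combined with the bracketing bound of \citet{HKK23} to obtain this
exponent for uniform convergence, with extra logarithmic factors. We take a
different route, which loses only a universal constant in every space.

Several ingredients have precedents. Our cells are a version of the cubes of
\citet{Christ}. The seminorm of Section~\ref{sec:interval} is a dyadic sum of
the averaged moduli of \citet{SP}. Penalties that add up square roots of cell
probabilities were used, with logarithmic weights, by \citet{SN}. Reducing
regression to one dimension by a depth-first traversal appears in
\citet{PSST}. Comparing a class with its hardest hyperrectangle goes back to
\citet{DLM}, in the Gaussian sequence model.

\subsection{Definitions and preliminaries}

\paragraph{Metric spaces.}
Throughout, $(\X,\rho)$ is totally bounded with diameter $1$, the measure $\mu$
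is a Borel probability measure on $\X$, and $L\ge1$. Closed balls are written
$B(x,r)$ and covering numbers $\covn(r,\X,\rho)$. An $r$-net is an $r$-cover
whose points are more than $r$ apart. We write $\ddim(\X)\le d$ if every ball
is covered by $2^d$ balls of half its radius. In that case
\begin{equation}\label{eq:cov}
\covn(r,\X,\rho)\le(2/r)^d,\qquad 0<r\le2 .
\end{equation}

\paragraph{Local and average slope.}
For $f:\X\to[0,1]$, let $\La_f(x)=\sup_{y\ne x}|f(x)-f(y)|/\rho(x,y)$. The
strong and weak classes are
\[
\Ls_L(\mu)=\Big\{f:\int\La_f\dd\mu\le L\Big\}\ \subseteq\
\Lw_L(\mu)=\Big\{f:\sup_{t>0}t\,\mu(\La_f\ge t)\le L\Big\}.
\]
We write $\F_L(\mu)$ in statements that hold for either class. The sets
$\{\La_f\le t\}$ are closed and $f$ is Lipschitz on each, so members of these
classes are $\mu$-measurable. Put $\osc(f,S)=\sup_{x,y\in S}|f(x)-f(y)|$, with
$\osc(f,\emptyset)=0$. Then
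\begin{equation}\label{eq:osc}
\osc(f,B(x,r))\le2r\La_f(x).
\end{equation}

\paragraph{Risks.}
For a distribution $\nu$ on $\X\times[0,1]$ with first marginal $\mu$, let
$R(f;\nu)=\E|f(X)-Y|$. An i.i.d.\ sample $(X_i,Y_i)_{i\le n}$ has empirical
measures $\nu_n$ and $\mu_n$. Define
\begin{align*}
\mathsf{Dev}(L,n)&=\sup_\nu\ \E\sup_{f\in\F_L(\mu)}|R(f;\nu)-R(f;\nu_n)|,\\
\mathsf{Agn}(L,n)&=\inf_{\hat f}\sup_\nu\Big(\E R(\hat f;\nu)-\inf_{f\in\F_L(\mu)}R(f;\nu)\Big),
\end{align*}
where $\hat f$ ranges over all learners. Define $\mathsf{Real}(L,n)$ as
$\mathsf{Agn}(L,n)$, but only over those $\nu$ with $Y=f(X)$ for some
$f\in\F_L(\mu)$. Expectations of suprema are outer expectations if necessary.

\paragraph{Boxes.}
A \emph{box} consists of finitely many distinct points $x_i\in\X$, masses
$m_i\ge0$ with $\sum m_i\le1$, and heights $a_i\in[0,1]$. Its slopes are
\[
s_i=\max_{j\ne i}\frac{a_i\vee a_j}{\rho(x_i,x_j)}
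\qquad(\text{$s_1=0$ for a single point}).
\]
Its strong mean slope is $\sum m_is_i$, and its weak mean slope is
$\sup_{t>0}t\sum_{s_i\ge t}m_i$. A box is \emph{admissible} if its mean slope,
in the sense under consideration, is at most $L$. Let
$\phi(m)=m\wedge\sqrt{m/n}$, a concave $1$-Lipschitz function, and put
\[
\Psi(L,n)=\sup\sum_ia_i\phi(m_i),\qquad
\Psi_0(L,n)=\sup\sum_ia_i\Big(m_i\wedge\frac1n\Big),
\]
with suprema over admissible boxes. We call these sums the \emph{values} of the
box. When the mean matters, we write $\Ps$ for the strong one and $\Pw$ for the
weak one. Clearly $\Psi_0\le\Psi\le1$. One-point boxes give $\Psi\ge n^{-1/2}$
and $\Psi_0\ge1/n$.

\paragraph{Miscellanea.}
The letters $c,C,C_0,\dots$ denote positive universal constants, and $\asymp$
denotes equality up to such constants. For $0<\delta<1$ we put
$\tau=\sqrt{\log(2/\delta)/n}$.

\section{Main results and roadmap}\label{sec:main}

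\paragraph{Covering numbers.}
The following sharpens Theorems 1 and 3 of \citet{AGK}. It is proved in
Section~\ref{sec:cov}.

\begin{theorem}[Ambient and empirical covering numbers]\label{thm:cov}
Suppose that \eqref{eq:cov} holds with $d\ge1$. Then
$\log\covn(t,\Lw_L(\mu),L_2(\mu))\le(CL/t^2)^d$ for $0<t<1$. For every $n$,
with probability at least $1-\delta$,
\[
\log\covn(t,\Lw_L(\mu),L_2(\mu_n))\le\Big(\frac{CL}{t^2}\Big)^d
+C\log\frac2t\,\log\frac1\delta\qquad\text{for all }0<t<1.
\]
Conversely, for each $t\le1/25$ there is a $\mu$ on $([0,1]^d,\ell_\infty)$ for
which $\Ls_L(\mu)$ has entropy at least $(cL/t^2)^d$ at scale $t$, both in
$L_2(\mu)$ and, with probability tending to one, in $L_2(\mu_n)$.
\end{theorem}

\paragraph{Generalization and learning.}
Our main result is the following.

\begin{theorem}[Exact rates]\label{thm:main}
For every totally bounded $\X$ of diameter $1$, all $L,n\ge1$, and either mean,
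\[
\mathsf{Dev}(L,n)\asymp\mathsf{Agn}(L,n)\asymp\Psi(L,n),\qquad
\mathsf{Real}(L,n)\asymp\Psi_0(L,n).
\]
\end{theorem}

In Section~\ref{sec:cells} we parametrize $\X$ by the unit interval, and show
that every $f\in\F_L(\mu)$ becomes a function whose oscillation seminorm is
$O(\Psi)$. Section~\ref{sec:gen} shows that this seminorm controls
generalization (Theorem~\ref{thm:gen}). Section~\ref{sec:learn} gives the
algorithms (Theorems~\ref{thm:agn} and~\ref{thm:nn}), and
Section~\ref{sec:lower} the lower bounds (Theorem~\ref{thm:lower}). These four
theorems, with the tail bounds integrated, prove Theorem~\ref{thm:main}.

\paragraph{Explicit rates.}
For $0<\eps\le1$, define the \emph{packing content}
\[
\mathsf P_L(\eps)=\sup\Big\{\sum_it_i:\ x_i\in\X,\ t_i\in[\eps,1],\
L\rho(x_i,x_j)\ge t_i\vee t_j\text{ for }i\ne j\Big\}.
\]
Let $\mathsf M(r)$ be the largest size of a set with pairwise distances at
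least $r$. The next two theorems are proved in Section~\ref{sec:explicit}.

\begin{theorem}[Strong mean, any space]\label{thm:strong}
For $0<\eps\le1$,
\[
\eps\wedge\sqrt{\frac{\mathsf P_L(\eps)}n}\le\Ps\le2\eps+\sqrt{\frac{2\mathsf P_L(\eps)}n},
\qquad
\eps\wedge\frac{\mathsf M(\eps/L)}n\le\Ps_0\le2\eps+\frac{\mathsf M(\eps/L)}n .
\]
\end{theorem}

Thus, up to a universal factor in the accuracy $\eps$, the agnostic sample
complexity of the strong class is $\mathsf P_L(\eps)/\eps^2$, and the
realizable one is $\mathsf M(\eps/L)/\eps$.

\begin{theorem}[Doubling spaces]\label{thm:doubling}
Let $n\ge L^d$ and $\eps_n=(L^d/n)^{1/(d+1)}$.
\begin{enumerate}
\item[(a)] If \eqref{eq:cov} holds with $d\ge3/2$, then $\Ps\le C\eps_n$ and
$\Pw\le C\eps_n\min\{d,\log(e/\eps_n)\}$.
\item[(b)] If $\ddim(\X)\le d=1$, then $\Ps\le C\sqrt{L/n}$ and
$\Pw\le C\sqrt{(L/n)\log(en/L)}$.
\end{enumerate}
For each integer $d\ge1$, these bounds are attained on $([0,1]^d,\ell_\infty)$
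up to universal constants.
\end{theorem}

A doubling constant is an integer and $\log_23>3/2$, so the two cases cover all
doubling spaces. Average $\beta$-H\"older classes, $0<\beta\le1$, are included
in our results by passing to the metric $\rho^\beta$. This replaces $d$ by
$d/\beta$ in \eqref{eq:cov}.

\section{Covering numbers}\label{sec:cov}

We encode $f$ one binary digit at a time. The leading digits use the finest
partitions, because losing them is the most expensive.

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
For $k\ge0$, fix a Borel partition $\Pi_k$ of $\X$ into at most
$M_k=2^{(k+2)d}$ sets of diameter at most $2^{-k}$. A binomial variable $N$
satisfies $\E e^N\le e^{2\E N}$. Since $\sum_k2^{M_k}e^{-2M_k}\le1$, with
probability at least $1-\delta$ we have
\begin{equation}\label{eq:unions}
n\mu_n(B)\le2n\mu(B)+2M_k+\log(1/\delta)
\end{equation}
for all $k$ and all unions $B$ of members of $\Pi_k$. Assume this event.

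\paragraph{The code.}
Fix $t$. For $1\le l\le\lceil\log_2(1/t)\rceil$, put $\eta_l=2^{l/2}t^2/L<2$,
and let $k(l)$ be the least $k\ge0$ with $2^{-k}\le\eta_l$. Then
$M_{k(l)}\le(8L/t^2)^d2^{-l/2}$. Given $f\in\Lw_L(\mu)$, call $W\in\Pi_{k(l)}$
\emph{rough} if $\osc(f,W)>2^{-l}$, and let $B_l$ be the union of the rough
sets. By \eqref{eq:osc}, $\La_f\ge2^{-l-1}/\eta_l$ on $B_l$. Hence
$\mu(B_l)\le2\cdot2^{3l/2}t^2$. At stage $l$ we record:
\begin{itemize}
\item which sets are rough, and $\lfloor2^l\inf_Wf\rfloor\bmod8$ for each other
set $W$;
\item $\lfloor2^lf(X_i)\rfloor\bmod8$ for the first
$\lceil2M_{k(l)}+\log(1/\delta)\rceil$ indices $i$ with $X_i\in B_l$ (for all
of them, if there are fewer).
\end{itemize}
The remaining indices with $X_i\in B_l$ are \emph{lost} at stage $l$. By
\eqref{eq:unions} there are at most $2n\mu(B_l)$ of them. The logarithm of the
number of codes is at most
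$C(8L/t^2)^d+3\lceil\log_2(1/t)\rceil\log(1/\delta)$.

\paragraph{Its accuracy.}
Let $f,f'$ have the same code. If $i$ is not lost at stages $1,\dots,l$, then
$|f(X_i)-f'(X_i)|\le2^{1-l}$. This is trivial for $l=0$. At stage $l$ there are
integers $j\equiv j'\pmod 8$ with $2^lf(X_i)\in[j,j+2)$ and
$2^lf'(X_i)\in[j',j'+2)$. The inductive hypothesis gives $|j-j'|<6$, so $j=j'$,
which proves the claim. Grouping indices by the first stage at which they are
lost, we get
\[
\|f-f'\|_{L_2(\mu_n)}^2\le4t^2+\sum_{l\ge1}4^{2-l}\cdot4\cdot2^{3l/2}t^2\le(13t)^2 .
\]
Choose one function for each code and replace $t$ by $t/13$. For the ambient
bound, omit the second part of the code and regard all of $B_l$ as lost.

\paragraph{The lower bound.}
Let $p=(25t)^2$. Spread mass $p$ evenly over a grid of spacing $p/L$ in
$[0,1/2]^d$ with $N\ge(L/2p)^d$ points, and put the remaining mass at
$(1,\dots,1)$. Label these points arbitrarily by $0$ or $1/6$, and extend by
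nearest neighbors. If $y$ has nearest neighbor $x_j$, then
$\rho(x_i,y)\ge\rho(x_i,x_j)/2$. So the slope is at most
$\frac13(L/p\vee2)$ on the grid and at most $2/3$ at the corner, and its mean
is at most $(L+2)/3\le L$. By the Gilbert--Varshamov bound, some $e^{N/8}$ of
these functions differ pairwise on at least $N/4$ grid points. Their $L_2(\mu)$
distances are at least $\sqrt p/12>2t$. The empirical claim follows from the
law of large numbers.
\end{proof}

\section{Cells and oscillations}\label{sec:cells}

In Sections~\ref{sec:cells}--\ref{sec:learn} we assume that $\X$ is compact.
This loses nothing. Extending $f$ to the completion by lower limits changes no
slope at a point of $\X$. The quantities $\Psi,\Psi_0$ are also unchanged,
because a box in the completion can be moved into $\X$ after an arbitrarily
small reduction of its heights.

\subsection{Definition and structure}

Let $A$ be either $\X$ or a nonempty finite subset of $\X$, and let
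$\pi:\X\to A$ be a Borel nearest-neighbor map. Choose $8^{-k}$-nets $V_k$ of
$A$ with $V_0\subseteq V_1\subseteq\cdots$. Form a tree on the pairs $(v,k)$,
$v\in V_k$, by attaching $(w,k+1)$ to a nearest point of $V_k$. Order the
children of each node arbitrarily.

Let $K(v,k)$ be the closure of the set of points that occur below $(v,k)$. It
lies in $B(v,\frac87 8^{-k})$ and is the union of the corresponding sets of the
children. We assign a Borel \emph{cell} to each node. The root gets $A$. A
child $(w,k+1)$ gets the points of its parent's cell that lie in $K(w,k+1)$ and
were not given to an earlier sibling. The cells of each level partition $A$. We
identify cells with their nodes, and write $x_Q=v$ and $r_Q=8^{-k}$ for the
cell $Q$ of $(v,k)$, and $\hat Q$ for its parent.

If $v'\ne v$ are in $V_k$, each $y\in K(v',k)$ is within $8^{-k}/7$ of a child
$w$ of $v'$, and $\rho(w,v)\ge\rho(v,v')/2>8^{-k}/2$. So $\rho(y,v)>8^{-k}/3$,
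and therefore
\[
A\cap B(x_Q,r_Q/3)\subseteq Q\subseteq B(x_Q,8r_Q/7).
\]
In particular, distinct cells $P,Q$ of an antichain satisfy
\begin{equation}\label{eq:sep}
\rho(x_P,x_Q)>(r_P\vee r_Q)/3 .
\end{equation}
Let $Q^*=B(x_Q,6r_Q)$, a ball in $\X$. The triangle inequality gives
\begin{equation}\label{eq:star}
Q^*\subseteq\hat Q^*\subseteq B(y,58r_Q),\qquad y\in Q .
\end{equation}
Define
\[
E_Q=\{x\in\X:\pi(x)\in Q,\ \rho(x,A)\le60r_Q\},\qquad m_Q=\mu(E_Q).
\]
These sets are disjoint along antichains, and $E_Q\subseteq E_{\hat Q}$. When
$A=\X$ we have $E_Q=Q$.

Given $f$ and $0<a<1$, let $T_a$ be the antichain of maximal cells with
$\osc(f,Q^*)\le a$. The next lemma says that a single box pays for all of these
antichains together.

\begin{lemma}[Structure of average-smooth functions]\label{lem:structure}
For every $f\in\F_L(\mu)$,
\[
\Sigma_A(f):=\int_0^1\sum_{Q\in T_a}\phi(m_Q)\dd a\le C\Psi(L,n).
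\]
\end{lemma}

\begin{proof}
The root contributes at most $n^{-1/2}\le\Psi$, so we consider only the other
cells. Put $b_Q=\osc(f,\hat Q^*)$. Then $b_Q>a$ for $Q\in T_a$, and $b_Q$ does
not decrease on passing to an ancestor.

\paragraph{Antichains give boxes.}
We claim that for every antichain $\A$ and every $\kappa\ge1$,
\begin{equation}\label{eq:anti}
\sum_{Q\in\A}(\kappa b_Q\wedge1)\,\phi(m_Q/\kappa)\le722\,\Psi .
\end{equation}
We may take $\A$ finite. Let $P\ne Q$ be in $\A$, let $D=\rho(x_P,x_Q)$, and
let $x\in E_Q$. Then $\rho(x,x_Q)\le62r_Q$. By \eqref{eq:sep} and
\eqref{eq:star}, both $\hat P^*$ and $\hat Q^*$ lie in $B(x,361D)$. Hence
$b_P\vee b_Q\le722D\La_f(x)$ by \eqref{eq:osc}. Consider the box with points
$x_Q$, masses $m_Q/\kappa$ and heights $(\kappa b_Q\wedge1)/722$. Its slope at
$x_Q$ is at most $\kappa\inf_{E_Q}\La_f$. The sets $E_Q$ are disjoint, so its
mean slope is at most that of $f$, for either mean. This proves
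\eqref{eq:anti}.

\paragraph{Heavy cells.}
Call $Q\in T_a$ heavy if $nm_Q>1/a$. Then $\phi(am_Q)=\sqrt a\,\phi(m_Q)$. By
\eqref{eq:anti} with $\kappa=1/a$, the heavy cells of $T_a$ satisfy
$\sum\phi(m_Q)\le722\Psi/\sqrt a$. The integral of this bound is $1444\Psi$.

\paragraph{Light cells.}
Give each remaining $Q\in T_a$ a type, namely the least integer $s\ge0$ with
$nm_Q\le4^s$. For type $s$ we have $a<4^{1-s}$ and $\phi(m_Q)\le2^{1-s}m_Q$.
Let $\A_s$ be the antichain of maximal non-root cells $P$ with $nm_P\le4^s$. It
does not depend on $a$. Each $Q\in T_a$ of type $s$ equals or descends from
some $P\in\A_s$, and then $b_P>a$. The masses of those $Q$ that belong to one
$P$ sum to at most $m_P$. So type $s$ contributes to the integral at most
\[
2^{1-s}\sum_{P\in\A_s}m_P\,(b_P\wedge4^{1-s})
\le2^{3-s}\sum_{P\in\A_s}(4^sb_P\wedge1)\,\phi(4^{-s}m_P)\le2^{3-s}\cdot722\Psi .
\]
Here we used $4^{-s}m_P\le1/n$ and \eqref{eq:anti}. Summing over $s$ completes
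the proof.
\end{proof}

\subsection{Passing to the unit interval}\label{sec:interval}

Let $h=\lfloor\log_2n\rfloor$, and let $\D$ consist of the dyadic intervals
$(i2^{-j},(i+1)2^{-j}]\subseteq(0,1]$ of levels $j=0,\dots,h$. For
$g:(0,1]\to[0,1]$, define
\[
\on g=\sum_{J\in\D}\sqrt{|J|/n}\,\osc(g,J)=\int_0^1w_a(g)\dd a,\qquad
w_a(g)=\sum_{J\in\D:\ \osc(g,J)>a}\sqrt{|J|/n}.
\]

\begin{lemma}[Interval partitions]\label{lem:part}
Let $a\ge0$.
\begin{enumerate}
\item[(a)] If $\Pa$ is a countable family of disjoint intervals with
$\osc(g,I)\le a$ for all $I\in\Pa$, then
$w_a(g)\le10\sum_{\Pa}\phi(|I|)+4(1-\sum_{\Pa}|I|)$.
\item[(b)] There is a partition $\Pa\subseteq\D$ of $(0,1]$ with
$\sum_{\Pa}\sqrt{|I|/n}\le n^{-1/2}+w_a(g)$, in which every $I$ has level $h$
or satisfies $\osc(g,I)\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Spread the weight of each $J$ counted in $w_a(g)$ uniformly over $J$. At
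level $j$ its density is $\sqrt{2^j/n}$, and these densities sum to less than
$4$. This accounts for the uncovered set, and shows that each $I\in\Pa$
receives at most $4|I|$. A counted $J$ is not contained in $I$, so at most two
of them meet $I$ at each level. Thus $I$ also receives at most
$\sum_j(|I|\wedge2^{1-j})\sqrt{2^j/n}\le10\sqrt{|I|/n}$.

(b) Starting from $(0,1]$, keep bisecting every interval $J$ of level less than
$h$ with $\osc(g,J)>a$. Each bisection increases the sum by
$(\sqrt2-1)\sqrt{|J|/n}$.
\end{proof}

Let $\mu'=\mu\circ\pi^{-1}$. Assign $(0,1]$ to the root, and divide the
interval of each cell among its children in order, so that $Q$ receives a
half-open interval $I_Q$ of length $\mu'(Q)$. Each $u\in(0,1]$ determines a
chain of cells $Q_k(u)$. Put $q(u)=\lim_kx_{Q_k(u)}$. Then $q$ is Borel and
$q(I_Q)\subseteq Q^*$. For uniform $U$, the point $x_{Q_k(U)}$ is distributed
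as the center of the level-$k$ cell of a draw from $\mu'$. Letting
$k\to\infty$ shows that $q(U)\sim\mu'$. If $A$ is finite, the deep cells are
singletons. They order $A$ from left to right, and $q$ is nondecreasing in this
order.

Let $\theta_A(x)$ be the oscillation of $f$ on the open ball of radius
$2\rho(x,A)$ about $x$. This function is lower semicontinuous, vanishes on $A$,
and satisfies $|f-f\circ\pi|\le\theta_A$.

\begin{lemma}[The seminorm of an average-smooth function]\label{lem:norm}
For every $f\in\F_L(\mu)$,
\[
\on{f\circ q}\le C\Psi(L,n)+10\int\theta_A\dd\mu .
\]
\end{lemma}

\begin{proof}
Suppose that $\La_f(x)<\infty$ and $\theta_A(x)\le a$. Along the chain of cells
containing $\pi(x)$, we eventually have $\osc(f,Q^*)\le a$. For $x\in A$ this
follows from \eqref{eq:osc}. For $x\notin A$ it holds because $Q^*$ eventually
lies in the ball defining $\theta_A(x)$. So $\pi(x)\in Q$ for some $Q\in T_a$.
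If $\rho(x,A)>60r_Q$, then $Q$ is not the root and \eqref{eq:star} gives
$\osc(f,\hat Q^*)\le\theta_A(x)\le a$, contrary to maximality. Hence $x\in E_Q$,
and we have shown that
\begin{equation}\label{eq:defect}
1-\sum_{Q\in T_a}m_Q\le\mu(\theta_A>a).
\end{equation}
Apply Lemma~\ref{lem:part}(a) to $\{I_Q:Q\in T_a\}$. Since
$\phi(|I_Q|)\le\phi(m_Q)+|I_Q|-m_Q$, we obtain
$w_a(f\circ q)\le10\sum_{T_a}\phi(m_Q)+10\mu(\theta_A>a)$. Now integrate over
$a$ and use Lemma~\ref{lem:structure}.
\end{proof}

\section{Generalization}\label{sec:gen}

\begin{theorem}[Uniform convergence]\label{thm:gen}
For every $\nu$, with probability at least $1-\delta$,
\[
\sup_{f\in\F_L(\mu)}|R(f;\nu)-R(f;\nu_n)|\le C(\Psi(L,n)+\tau).
\]
The same holds with $|t-y|$ replaced by any Borel loss
$\ell:[0,1]^2\to[0,1]$ that is $1$-Lipschitz in $t$.
\end{theorem}

The loss $\ell(t,y)=|t-y|\wedge\frac12$ gives the same improvement of the
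classification bound of \citet{AGK}.

\begin{proof}
Take $A=\X$, so that $\theta_A=0$. Generate the sample as $X_i=q(U_i)$ with
$U_i$ uniform, and draw $Y_i$ from its conditional law given $X_i$. Combine
Lemma~\ref{lem:norm} with Lemma~\ref{lem:dev} below.
\end{proof}

\begin{lemma}[Deviations on the unit interval]\label{lem:dev}
Let $(U_i,Y_i)_{i\le n}$ be i.i.d.\ with law $P$ and empirical measure $P_n$,
where $U_i$ is uniform on $(0,1]$. Let $\ell$ be as in Theorem~\ref{thm:gen}.
With probability at least $1-\delta$, all measurable $g:(0,1]\to[0,1]$ satisfy
\[
|(P_n-P)\,\ell(g(U),Y)|\le C_1(\on g+\tau).
\]
\end{lemma}

\begin{proof}
Fix a Borel $\psi:[0,1]\to[-1,1]$. Below, indicators are evaluated at $U$ and
$\psi$ at $Y$. There are at most $4^{k-1}$ partitions of $(0,1]$ into $k$
dyadic intervals, and each has $2^k$ unions $G$ of its members. By Bernstein's
inequality, outside an event of probability
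$\sum_{k\ge1}8^ke^{-3k-t}\le e^{-t}$,
\begin{equation}\label{eq:bern}
|(P_n-P)(\one_G\chi)|\le\sqrt{\frac{2|G|(3k+t)}n}+\frac{2(3k+t)}n
\end{equation}
holds for all $k$, all such $G$, and both $\chi\in\{\psi,1\}$.

\paragraph{Sets.}
Given $E\subseteq(0,1]$, let $S$ consist of the intervals in $\D$ that meet
both $E$ and its complement. Thus $\on{\one_E}=\sum_{J\in S}\sqrt{|J|/n}$. Let
$E^\circ$ be the union of the members of $\D$ contained in $E$, and let
$\partial E$ be the union of the level-$h$ members of $S$. Since
$E^\circ\subseteq E\subseteq E^\circ\cup\partial E$, for measurable $E$ we have
\[
|(P_n-P)(\one_E\psi)|\le\Gamma_\psi(E):=
|(P_n-P)(\one_{E^\circ}\psi)|+|(P_n-P)\one_{\partial E}|+2|\partial E| .
\]
Bisecting all members of $S$ of level less than $j$ produces a partition
$\Pa_j$ of size
\[
k_j=1+\#\{J\in S:|J|>2^{-j}\}.
\]
Let $E_j$ be the union of its level-$j$ members contained in $E$. Then
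$E^\circ$ is the disjoint union of $E_0,\dots,E_h$, and $|E_j|\le k_j2^{-j}$.
Also, $\partial E$ is a union of members of $\Pa_h$, and
$|\partial E|\le k_h2^{-h}$. Apply \eqref{eq:bern} to these sets, using
$1/n\le2^{-h}<2/n$. For all $E$ at once, this gives
\[
\Gamma_\psi(E)\le C\sum_{j=0}^h(k_j+t)\sqrt{2^{-j}/n}
\le C_0\on{\one_E}+C_0\frac{1+t}{\sqrt n}.
\]
In the last step each $J\in S$ contributes a geometric series.

Let $Z_\psi=\max_E(\Gamma_\psi(E)-C_0\on{\one_E})\ge0$. The expression being
maximized depends only on the pair $(E^\circ,\partial E)$, so this is a maximum
of finitely many random variables. We have shown that
$\E Z_\psi\le2C_0/\sqrt n$. Changing one observation changes $Z_\psi$ by at
most $3/n$.

\paragraph{Functions.}
Write $\ell(t,y)=\ell(0,y)+\int_0^t\psi_s(y)\dd s$, where $\psi_s(y)$ is jointly
Borel and $|\psi_s|\le1$. Since
$\osc(g,J)=\int_0^1\osc(\one_{\{g>s\}},J)\dd s$, we get
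\[
|(P_n-P)\ell(g(U),Y)|-C_0\on g\le|(P_n-P)\ell(0,Y)|+\int_0^1Z_{\psi_s}\dd s .
\]
The right-hand side does not depend on $g$. It has mean at most $C/\sqrt n$ and
bounded differences $4/n$. McDiarmid's inequality completes the proof.
\end{proof}

\section{Learning algorithms}\label{sec:learn}

The learner does not know $\mu$, so it cannot minimize the empirical risk over
$\F_L(\mu)$. In the agnostic case we instead penalize by an empirical version
of $\on\cdot$.

\subsection{Agnostic regression}

\begin{theorem}[Adaptive agnostic learning]\label{thm:agn}
There is a single learner $\hat f$ such that, for every $\X$, $\nu$, $L$,
$\delta$ and either mean, with probability at least $1-\delta$,
\[
R(\hat f;\nu)\le\inf_{f\in\F_L(\mu)}R(f;\nu)+C(\Psi(L,n)+\tau).
\]
It accesses $\X$ only through distances to sample points. Training takes time
polynomial in $n$ and in the bit length of the distances and labels, and a
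prediction takes one nearest-neighbor query.
\end{theorem}

Dividing the sample size by at most $4$ increases $\Psi$ and $\tau$ by a factor
of at most $2$. So we may assume that there are $2n$ examples, where $n=2^h$.
The learner proceeds as follows.
\begin{enumerate}
\item Let $A$ be the set of points in the first half of the sample. Build the
tree of Section~\ref{sec:cells} on $A$ until all cells are singletons. This
orders $A$.
\item Let $(X_i,Y_i)_{i\le n}$ be the second half. Sort the points $\pi(X_i)$
as $v_1\preceq\dots\preceq v_n$, and put $q_n(u)=v_{\lceil nu\rceil}$.
\item Find $\hat g:\{v_1,\dots,v_n\}\to[0,1]$ minimizing
$\frac1n\sum_i|g(\pi(X_i))-Y_i|+C_1C_2\on{g\circ q_n}$, where $C_1,C_2$ are the
constants of Lemmas~\ref{lem:dev} and~\ref{lem:rank}.
\item Extend $\hat g$ to $A$ by copying the value at the next $v_i$ in the
order, or at $v_n$ if there is none. Output $\hat f=\hat g\circ\pi$.
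\end{enumerate}
Step 3 is a linear program with $O(n)$ variables and constraints, obtained by
introducing an upper and a lower bound for each $J\in\D$. The analysis needs
two lemmas.

\begin{lemma}[Projection onto the sample]\label{lem:proj}
Fix $f\in\F_L(\mu)$, and let $A$ consist of $n$ independent draws from $\mu$.
With probability at least $1-\delta$, $\int\theta_A\dd\mu\le C(\Psi+\tau)$.
\end{lemma}

\begin{proof}
In this proof $T_a$ refers to the tree on all of $\X$. By \eqref{eq:defect},
its cells cover almost every point. If $x\in Q\in T_a$ and $Q$ meets $A$, then
$B(x,2\rho(x,A))\subseteq B(x_Q,40r_Q/7)\subseteq Q^*$, so $\theta_A(x)\le a$.
With $\mu_n$ the empirical measure of the draws, it follows that
\[
\int\theta_A\dd\mu\le\int_0^1\sum_{Q\in T_a}|\mu(Q)-\mu_n(Q)|\dd a .
\]
Since $\E|\mu(Q)-\mu_n(Q)|\le2\phi(\mu(Q))$, the right-hand side has mean at
most $2\Sigma_\X(f)$. It has bounded differences $2/n$. Apply
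Lemma~\ref{lem:structure} and McDiarmid's inequality.
\end{proof}

\begin{lemma}[Ranks replace quantiles]\label{lem:rank}
Let $n=2^h$, let $U_{(1)}<\dots<U_{(n)}$ be an ordered uniform sample, and put
$g^\sharp(u)=g(U_{(\lceil nu\rceil)})$. With probability at least $1-\delta$,
the following hold for all $g:(0,1]\to[0,1]$.
\begin{enumerate}
\item[(a)] $\on{g^\sharp}\le C_2(\on g+\tau)$.
\item[(b)] $\on g\le C_2(\on{g^\sharp}+\tau)$, provided that $(0,1]$ is
partitioned into intervals $G_i\ni U_{(i)}$, $i\le n$, on each of which $g$ is
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_n$ be the empirical measure, and put
$\Delta_I=\big|\lambda_n(I)-|I|\big|$. Given a finite partition $\Pa$ into
intervals, let $E$ be the union of those with $\lambda_n(I)>|I|$. Then
$\sum\Delta_I=2(\lambda_n(E)-|E|)$, and $\on{\one_E}\le10\sum\phi(|I|)$ by
Lemma~\ref{lem:part}(a). So on the event of Lemma~\ref{lem:dev} for
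$\ell(t,y)=t$, every such partition satisfies
\begin{equation}\label{eq:tv}
\sum_{\Pa}\Delta_I\le C_3\Big(\sum_{\Pa}\sqrt{|I|/n}+\tau\Big).
\end{equation}
It suffices to prove both claims with $w_a$ in place of $\on\cdot$.

(a) Take the partition of Lemma~\ref{lem:part}(b) for $g$. If $\osc(g,I)\le a$,
the ranks of the sample points in $I$ give an interval of length $\lambda_n(I)$
on which $g^\sharp$ oscillates by at most $a$. Every other $I$ has
$|I|=1/n=\sqrt{|I|/n}$. Lemma~\ref{lem:part}(a) and \eqref{eq:tv} give
\[
w_a(g^\sharp)\le10\sum_{\Pa}\big(\sqrt{|I|/n}+\Delta_I\big)\le C(w_a(g)+\tau).
\]

(b) Take the partition of Lemma~\ref{lem:part}(b) for $g^\sharp$, which is
constant on intervals of level $h$. Replace each member $(k/n,l/n]$ by
$I=G_{k+1}\cup\dots\cup G_l$. Then $\osc(g,I)\le a$, $\lambda_n(I)\ge1/n$, and
$\sum\sqrt{\lambda_n(I)/n}\le n^{-1/2}+w_a(g^\sharp)$. Moreover,
\[
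\sqrt{\frac{|I|}n}\le\sqrt{\frac{\lambda_n(I)}n}+\frac{C_3}{2n}+\frac{\Delta_I}{2C_3}
\le\Big(1+\frac{C_3}2\Big)\sqrt{\frac{\lambda_n(I)}n}+\frac{\Delta_I}{2C_3}.
\]
Sum over $I$, and use \eqref{eq:tv} to absorb the last term into the left-hand
side. This gives $\sum\sqrt{|I|/n}\le C(w_a(g^\sharp)+\tau)$. Now apply
Lemma~\ref{lem:part}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agn}]
Fix $f\in\F_L(\mu)$ whose risk is within $n^{-1/2}$ of the infimum. Condition
on $A$, and let $\nu'$ be the law of $(\pi(X),Y)$. Generate $\pi(X_i)$ as
$q(U_i)$. Since $q$ is nondecreasing, $v_i=q(U_{(i)})$, and so
$(g\circ q)^\sharp=g\circ q_n$. By Step 4, $\hat g\circ q$ satisfies the
condition of Lemma~\ref{lem:rank}(b). On the events of Lemmas~\ref{lem:dev}
and~\ref{lem:rank},
\begin{align*}
R(\hat f;\nu)=R(\hat g;\nu')
&\le R(\hat g;\nu'_n)+C_1C_2\on{\hat g\circ q_n}+C\tau\\
&\le R(f;\nu'_n)+C_1C_2\on{f\circ q_n}+C\tau\\
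&\le R(f;\nu')+C(\on{f\circ q}+\tau).
\end{align*}
Also $R(f;\nu')=R(f\circ\pi;\nu)\le R(f;\nu)+\int\theta_A\dd\mu$. Apply
Lemmas~\ref{lem:norm} and~\ref{lem:proj}, and replace $\delta$ by $\delta/3$.
\end{proof}

\subsection{Realizable regression}

\begin{theorem}[Nearest neighbor]\label{thm:nn}
If $Y=f(X)$ with $f\in\F_L(\mu)$, then the $1$-nearest-neighbor rule has
expected risk at most $C\Psi_0(L,n)$.
\end{theorem}

\begin{proof}
Draw $N=n+1$ points. Let $a_i$ be the largest value of $|f(X_i)-f(X_{i'})|$
over the indices $i'\ne i$ minimizing $\rho(X_i,X_{i'})$. By exchangeability,
the expected risk is at most $\E\frac1N\sum a_i$.

The points with $a_i>0$ are distinct. With masses $1/N$ and heights $a_i$, they
form a box whose $\Psi_0$-value is $\frac1N\sum a_i$. For $j\ne i$, any nearest
neighbor of $X_j$ is within $2\rho(X_i,X_j)$ of $X_i$. Hence
$a_i\vee a_j\le3\La_f(X_i)\rho(X_i,X_j)$, that is, $s_i\le3\La_f(X_i)$. By
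rescaling heights, a box of mean slope $H$ has value at most $(1+H/L)\Psi_0$.
For the strong mean, $\E H\le3L$, and we are done.

For the weak mean, let $N_k=\#\{i:\La_f(X_i)\ge2^{-k}NL\}$ for $k\ge0$. This is
binomial with mean at most $2^k$. So $Z=\sup_k(N_k-3\cdot2^k)_+$ satisfies
$\E Z\le\sum_k\E e^{N_k-3\cdot2^k}\le\sum_ke^{-2^k}<1$. Discard the $Z+3$
indices with the largest $\La_f(X_i)$, or all indices if there are fewer. The
expected cost is at most $4/N\le4\Psi_0$. The remaining counts are at most
$3\cdot2^k-3$, so the remaining box has weak mean slope at most $18L$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}[Every box is hard]\label{thm:lower}
$\mathsf{Dev}\ge c\Psi$, $\mathsf{Agn}\ge c\Psi$ and $\mathsf{Real}\ge c\Psi_0$.
\end{theorem}

\begin{proof}
Take an admissible box, with slopes $s_i$. Choose two points of $\X$ more than
$1/2$ apart. For one of them, say $x_0$, the indices with $\rho(x_i,x_0)>1/4$
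carry at least half of the value. Keep only these indices, halve their masses,
and divide their heights by $10$. From now on $m_i,a_i$ denote the new
quantities. The value has decreased by a factor of at most $40$. Let $\mu$ give
mass $m_i\le1/2$ to $x_i$, and the rest to $x_0$.

For a binary vector $\sigma$, put $f_\sigma(x_i)=\sigma_ia_i$ and
$f_\sigma(x_0)=0$, and extend by nearest neighbors. As in
Section~\ref{sec:cov}, the extension at most doubles the slopes at these
points. So $\La_{f_\sigma}(x_i)\le(s_i\vee4)/5$ and $\La_{f_\sigma}(x_0)\le4/5$.
Since $L\ge1$, it follows that $f_\sigma\in\F_L(\mu)$ for the mean under
consideration.

\paragraph{Uniform convergence.}
Take $Y=0$. The largest deviation among the $f_\sigma$ is at least
$\frac12\sum a_i|\mu_n(x_i)-m_i|$. A centered binomial $\xi$ of variance $v$
has $\E\xi^4\le3v^2+v$, so H\"older's inequality gives
$\E|\xi|\ge v/\sqrt{3v+1}$. Hence $\E|\mu_n(x_i)-m_i|\ge\phi(m_i)/4$.

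\paragraph{Agnostic learning.}
We use Assouad's method, ignoring indices with $a_im_i=0$. Let
$\gamma_i=\frac14(1\wedge(nm_i)^{-1/2})$. At $x_0$ put $Y=0$. At $x_i$, let
$Y\in\{0,a_i\}$ equal $f_\sigma(x_i)$ with probability $(1+\gamma_i)/2$. Then
\[
R(\hat f;\nu)-R(f_\sigma;\nu)\ge\sum_im_i\gamma_i\,\big|(\hat f(x_i)\wedge a_i)-\sigma_ia_i\big| .
\]
Flipping $\sigma_i$ changes the law of the sample by at most
$4nm_i\gamma_i^2\le1/4$ in relative entropy, and hence by less than $1/2$ in
total variation. For uniformly random $\sigma$, the $i$th absolute value
therefore has mean at least $a_i/4$. The expected excess risk is at least
$\frac1{16}\sum a_i\phi(m_i)$.

\paragraph{Realizable learning.}
Before the construction, cap the masses at $1/n$. This preserves admissibility
and the $\Psi_0$-value. Then $m_i\le1/(2n)$, so $x_i$ is absent from the sample
with probability at least $1/2$. For $Y=f_\sigma(X)$ with uniformly random
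$\sigma$, every learner has expected risk at least $\frac14\sum a_im_i$.
\end{proof}

\section{Explicit rates and examples}\label{sec:explicit}

One-point boxes satisfy all the upper bounds to be proved. For a larger box,
let $r_i=\min_{j\ne i}\rho(x_i,x_j)$, so that $s_i\ge a_i/r_i$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Given an admissible box, put $m_i'=a_im_i$ and $t_i=1\wedge Lr_i$. Then
$\sum m_i'/t_i\le2$, so the indices with $t_i<\eps$ contribute at most $2\eps$
to either value. By Cauchy--Schwarz, the other indices contribute at most
$\sum\sqrt{m'_i/n}\le\sqrt{2\mathsf P_L(\eps)/n}$ to the $\Psi$-value. There
are at most $\mathsf M(\eps/L)$ of them, and each contributes at most $1/n$ to
the $\Psi_0$-value.

Conversely, take $(x_i,t_i)$ as in the definition of $\mathsf P_L(\eps)$, and
let $T=\sum t_i$. With unit heights and $m_i=t_i^2/T$, we have $s_i\le L/t_i$,
so the box is admissible. Its value is
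$\sum(t_i/T)(t_i\wedge\sqrt{T/n})\ge\eps\wedge\sqrt{T/n}$. For $\Ps_0$, use
unit heights and spread mass $\eps$ evenly over $\mathsf M(\eps/L)$ points at
mutual distances at least $\eps/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Let $G(H)\le1$ be the supremum of $\sum\phi(m_i)$ over finite sets of at least
two points, with masses satisfying $\sum m_i\le1$ and
$\sum_{r_i\le r}m_i\le Hr$ for all $r>0$. Apply this definition to the masses
$a_im_i$ for the strong mean, using $a\phi(m)\le\phi(am)$. Apply it to the
masses $m_i\one[a_i>a]$ for the weak mean. One-point boxes aside, we obtain
\begin{equation}\label{eq:G}
\Ps\le G(L),\qquad\Pw\le\int_0^1G(L/a)\dd a .
\end{equation}
To bound $G(H)$, fix $\eta>0$. The points with $Hr_i\le\eta$ contribute at most
$\eta$. For $k\ge0$, let $N_k$ count the points with
$2^k\eta<Hr_i\le2^{k+1}\eta$. Their mass is at most $2^{k+1}\eta$, so they
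contribute at most $\sqrt{2^{k+1}\eta N_k/n}$.

\paragraph{Proof of (a).}
By \eqref{eq:cov}, $N_k\le(4H/(2^k\eta))^d$. Choosing
$\eta=((4H)^d/n)^{1/(d+1)}$ gives
\[
G(H)\le\eta+\sqrt2\,\eta\sum_{k\ge0}2^{-k(d-1)/2}\le C\eta .
\]
Thus $G(L/a)\le C(1\wedge\eps_na^{-d/(d+1)})$. The integral in \eqref{eq:G} is
at most $C(d+1)\eps_n$. It is also at most
$C\int_0^1(1\wedge\eps_n/a)\dd a=C\eps_n\log(e/\eps_n)$.

\paragraph{Proof of (b).}
Repeated covering gives a binary tree of balls, of radius $2^{-j}$ at depth
$j$. For each $x_i$, follow a branch of balls containing it, and stop at the
first depth $j_i$ with $2^{1-j_i}<r_i$. That ball contains no other point of
the set, so the stopping nodes form an antichain. Kraft's inequality gives
$\sum r_i\le4\sum2^{-j_i}\le4$. In particular $\mathsf P_L(\eps)\le4L$, and
Theorem~\ref{thm:strong} bounds $\Ps$.

For $L\le H\le n$, take $\eta=\sqrt{H/n}$ and $K=\lceil\log_2(1/\eta)\rceil$.
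Since $\sum_k2^k\eta N_k\le4H$, the groups with $k<K$ contribute at most
$\sqrt{8HK/n}$. The later groups have $Hr_i>1$. They contain at most $4H$
points in all, and contribute at most $\sqrt{4H/n}$. So
$G(H)\le C\sqrt{(H/n)\log(en/L)}$, and this is trivially true for $H>n$ as
well. Substitute in \eqref{eq:G}.

\paragraph{Sharpness for the strong mean.}
On the cube, $\mathsf M(\eps_n/L)\ge(L/\eps_n)^d=n\eps_n$. Hence
$\Pw\ge\Ps\ge\Ps_0\ge\eps_n$. This also settles the weak mean when $\eps_n$
exceeds a universal constant, so we may assume that $K\ge1$ in the two
constructions below.

\paragraph{Sharpness for the weak mean, $d\ge2$.}
Let $K=d\wedge(\lfloor\log_2(1/\eps_n)\rfloor-1)$, and take $K$ corner subcubes
of side $1/3$. In each, place a grid of spacing $\eps_n/(6L)$ with at least
$(2L/\eps_n)^d=2^dn\eps_n$ points. On the $k$th grid, $1\le k\le K$, spread
mass $p_k=2^k\eps_n$ evenly and use height $2^{-k}/12$. The total mass is at
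most $1$, and the slopes on the $k$th grid are at most $L/(2p_k)$. Since the
$p_k$ are geometric, the weak mean slope is at most $L$. Every point has mass
at most $1/n$, so the value is $K\eps_n/12$.

\paragraph{Sharpness for the weak mean, $d=1$.}
Let $K=\lfloor\log_8(n/L)\rfloor$, and cut $[0,1]$ into $K$ equal segments. Put
$p_k=2^{-k}/K$ for $1\le k\le K$. In the $k$th segment, take the midpoints of
$\lfloor2^kL\rfloor$ consecutive intervals of length $p_k/L$. Spread mass $p_k$
evenly over them and use height $1/4$. The slopes there are again at most
$L/(2p_k)$, so the box is admissible. Every point has mass at least
$4^{-K}/(KL)\ge1/n$. The value is therefore
\[
\frac14\sum_{k=1}^K\sqrt{\lfloor2^kL\rfloor p_k/n}\ \ge\ \frac14\sqrt{\frac{KL}{2n}}.
\qedhere
\]
\end{proof}

\end{document}
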